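\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Gl}{\mathcal G}
\newcommand{\Lie}{\pounds}
\newcommand{\an}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\un}{\mathfrak u}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gaps in the number of bi-conformal vector fields\\ of a pseudo-Riemannian manifold\\[4pt]
\large Optimal symmetry criteria for conformal separability and bi-conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
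\maketitle

\begin{abstract}
A bi-conformal vector field rescales each of two orthogonal complementary projectors $P_{ab}$, $\Pi_{ab}$. When their ranks are at least three, these fields span at most $N$ dimensions, and the value $N$ characterizes bi-conformally flat manifolds. We find the exact number of fields beyond which a manifold must be bi-conformally flat, in every signature and with rank three included. We also find the exact number beyond which it must be conformally separable. This second result covers all ranks and signatures, including the ranks one and two, where separable manifolds have infinitely many local fields. It has a single exception, in which a null line splits off, and it determines on a dense open set where the local Lie algebra is infinite dimensional. The Riemannian manifolds which attain the second bound are classified locally.
\end{abstract}

\section{Introduction}\label{intro}

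For isometries and conformal motions, the largest possible dimension of the symmetry algebra is followed by a range of values which never occur. Knowing where this range ends turns the characterization of the most symmetric spaces into a much stronger statement, because far fewer symmetries are then enough to recognize them. The subject of this paper is the corresponding problem for {\em bi-conformal vector fields}. These were introduced by Garc\'{\i}a-Parrado and Senovilla \cite{GPS} as the solutions of
\begin{equation}\label{bc}
\Lie_\xi P_{ab}=\phi P_{ab},\qquad \Lie_\xi\Pi_{ab}=\chi\Pi_{ab},
\end{equation}
where $P_{ab}$ and $\Pi_{ab}$ are orthogonal complementary projectors, of ranks $p$ and $q=n-p$, on a connected $n$-dimensional pseudo-Riemannian manifold, and $\phi$, $\chi$ are functions. We write $E$ and $F$ for the ranges of the projectors.

It was shown in \cite{GPS} that for $p,q\geq3$ the solutions form a Lie algebra of dimension at most
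$$N=\tfrac12(p+1)(p+2)+\tfrac12(q+1)(q+2).$$
Garc\'{\i}a-Parrado \cite{GP} proved that for $p,q\geq4$ the complete integrability conditions, under which there are $N$ local solutions, hold exactly on the bi-conformally flat manifolds. He also characterized conformal separability by the vanishing of a tensor $T_{abc}$. These curvature characterizations were developed in \cite{GPI,GPII}, and the question raised in \cite{GP} about conformally flat foliations was taken up in \cite{GPfol}. We are not aware of a determination of the next possible dimension after $N$, or of a general bound when one of the ranks is one or two.

We obtain two optimal bounds. If $p,q\geq3$, a manifold with more than
$$N_1=N-\min\{\delta(E),\delta(F)\}$$
independent bi-conformal vector fields is bi-conformally flat (theorem \ref{gap}). Here $\delta$ is the gap of conformal geometry, recalled in (\ref{delta}); it is close to three times the rank. Furthermore, a manifold with more than
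\begin{equation}\label{N2}
N_2=\binom p2+\binom q2+3+\iota(E)+\iota(F)+\eps
\end{equation}
such fields is conformally separable (theorem \ref{main}). In this formula $\iota$ is $0$ for a definite space and $1$ for an indefinite one. The correction $\eps\in\{-1,0,1,2\}$ is given in definition \ref{defeps}, and it vanishes if $p,q\geq6$. The bound $N_2$ also holds, and is optimal, when a rank is one or two, on every connected open set on which $T_{abc}$ has no zeros. The only exception arises when $E$ or $F$ is a Lorentzian plane and $T_{abc}$ does not involve one of its null lines. If this happens on an open set, the local algebra is infinite dimensional (theorem \ref{infinite}). Finally we list the Riemannian manifolds with exactly $N_2$ fields (theorem \ref{extremal}). In indefinite signature we prove only part of the analogous classification.

The idea of bounding a symmetry algebra by the prolongation of the annihilator of a curvature tensor is that of Kruglikov and The \cite{KT}. For $p,q\geq3$ our structures can be regarded as parabolic geometries modelled on a product of two conformal spheres, and proposition \ref{estimate} is an elementary counterpart of their universal bound. Their tables concern complex and split real simple groups. For other real forms both the value and the sharpness of the bound have to be found separately, as Doubrov and The \cite{DT} did for conformal geometry, and the ranks one and two lie outside that theory. The conformal results of \cite{KT,DT} are used in theorem \ref{gap} and nowhere else. Degeneration to extremal weight vectors is also a device of \cite{KT}, and the uniqueness of submaximal parabolic models is studied in \cite{The}. When $n=3$ and the plane is definite, the structure is that of an oriented congruence, analysed by Hill and Nurowski \cite{HN}; no novelty is claimed in that case.

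The paper is arranged as follows. Section \ref{defs} splits $T_{abc}$ into twists and shears. In section \ref{normal} these tensors are used to bring (\ref{bc}) to normal form in all ranks, and section \ref{orbits} contains the linear algebra needed to count the solutions. The bounds are proved in section \ref{bounds} and the extremal manifolds are studied in section \ref{char}. The examples of section \ref{examples} show that $N_2$ is always attained.

\section{Bi-conformal vector fields, twist and shear}\label{defs}

All objects are smooth. The manifold $V$ is connected, $n\geq3$, $p,q\geq1$, and the metric $P+\Pi$ is written $\ip{\cdot}{\cdot}$. The Lie algebra of solutions of (\ref{bc}) on an open set $U$ is $\Gl(U)$, and $\Gl=\Gl(V)$. Two structures are {\em equivalent} if a diffeomorphism carries the projectors of one to nowhere vanishing multiples of those of the other. Signatures of $E$ and $F$ are understood up to sign, and a {\em Lorentzian plane} is a space of signature $(1,1)$. Every statement has a {\em dual}, obtained by exchanging $E$ and $F$.

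We call $V$ {\em conformally separable} if every point has a product chart $(x,y)$ in which $P=\Xi_1(x,y)G_1(x)$ and $\Pi=\Xi_2(x,y)G_2(y)$, where $G_1$, $G_2$ are metrics in $p$ and $q$ variables. It is {\em bi-conformally flat} if $G_1$ and $G_2$ can be taken flat. Let $\Sym(E)$ denote the trace-free self-adjoint endomorphisms of $E$.

\begin{definition}
The {\em twist} $A:\Lambda^2E\to F$ and the {\em shear} $\Sigma:F\to\Sym(E)$ of $E$ are defined, for sections $X,Y$ of $E$ and $Z$ of $F$, by
$$A(X,Y)=\Pi[X,Y],\qquad \ip{\Sigma(Z)X}{Y}=\text{trace-free part of }\tfrac12(\Lie_ZP)(X,Y).$$
Their duals are $A'$ and $\Sigma'$, and we put $\tau=(A,\Sigma,A',\Sigma')$.
\end{definition}

Up to constant factors these are the blocks of the tensor $T_{abc}$ of \cite{GP}. They do not change when $P$ and $\Pi$ are rescaled, so $\Lie_\xi\tau=0$ for every $\xi\in\Gl$. The next lemma restates results of \cite{GPS,GP}.

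\begin{lemma}\label{separable}
$V$ is conformally separable if and only if $\tau\equiv0$. In a separating chart the bi-conformal vector fields are the sums of a conformal Killing vector of $G_1$ and one of $G_2$.
\end{lemma}

\begin{proof}
The twists vanish exactly when there are local coordinates with $E$ spanned by the $\partial_x$ and $F$ by the $\partial_y$. In these coordinates $\Sigma=0$ says that $P_{\alpha\beta}/|\det P_{\alpha\beta}|^{1/p}$ does not depend on $y$, and dually for $\Sigma'$. A field preserving $E$ and $F$ has the form $X(x)+Y(y)$, and (\ref{bc}) then says that $X$ and $Y$ are conformal.
\end{proof}

At each point the Lie algebra $\mathfrak g_0=\co(E)\oplus\co(F)$, of dimension
$$m=\binom p2+\binom q2+2,$$
acts on these tensors. The identity maps $(I_E,I_F)$ act on $A$, $\Sigma$, $A'$, $\Sigma'$ with the respective weights
\begin{equation}\label{weights}
(-2,1),\quad(0,-1),\quad(1,-2),\quad(-1,0).
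\end{equation}
We write $\an(\tau)\subset\mathfrak g_0$ for the annihilator of $\tau$, and $d(\tau)=m-\dim\an(\tau)$.

Suppose that $E=L\oplus L'$ is a Lorentzian plane, split into its null lines. The projector onto $L$ along $L'\oplus F$ belongs to $\mathfrak g_0$, and we say that $\tau$ {\em ignores} $L$ if this projector annihilates it. Since elements of $\Sym(E)$ map $L$ into $L'$ and $L'$ into $L$, this means
\begin{equation}\label{ignore}
A=0,\qquad\Sigma=0,\qquad A'\text{ takes values in }L',\qquad\Sigma'(L)=0 .
\end{equation}

\begin{definition}
The tensor $\tau$ is {\em effective} at a point if it is not zero there and, in case $E$ or $F$ is a Lorentzian plane, it ignores none of the null lines of such a plane.
\end{definition}

This is an open condition. In the absence of Lorentzian planes it just says $T_{abc}\neq0$.

\section{Normal form in arbitrary rank}\label{normal}

For a space $\an$ of endomorphisms, the prolongation $\an^{(k)}$ consists of the symmetric $(k+1)$-linear maps $K$ such that $K(X_1,\dots,X_k,\cdot)\in\an$ for all $X_i$. We use two classical facts about a space $U$ with a nondegenerate scalar product \cite[Ch.~I]{Kob}. The elements of $\co(U)^{(1)}$ are the maps
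$$K^u(X,Y)=\ip uXY+\ip uYX-\ip XYu,\qquad u\in U,$$
and $\co(U)^{(2)}=0$ if $\dim U\geq3$. An element of $\mathfrak g_0^{(k)}$ vanishes when it has one argument in $E$ and another in $F$, because its value then lies in $E\cap F$. Hence $\mathfrak g_0^{(k)}=\co(E)^{(k)}\oplus\co(F)^{(k)}$.

\begin{lemma}\label{prolong}
Let $\tau$ be effective and $\an=\an(\tau)$. Then $\an^{(2)}=0$. Moreover $\an^{(1)}=0$, except possibly in the following case and its dual: $F$ is indefinite, $q\geq3$, and the only nonzero part of $\tau$ is $A=w\otimes f$ with $f\in F$ null. In that case $\dim\an^{(1)}\leq1$.
\end{lemma}

\begin{proof}
Let $K^u+K^v\in\an^{(1)}$, with $u\in E$ and $v\in F$. Taking the first argument in $E$ or in $F$ shows that both summands lie in $\an^{(1)}$. Suppose $v\neq0$.

If $v$ is not null, then $K^v(v,\cdot)=\ip vvI_F$, and the maps $K^v(Y,\cdot)$ with $Y\perp v$ generate $\so(F)$. Thus $\co(F)\subset\an$. By (\ref{weights}) only $\Sigma'$ can be nonzero. Its values commute with $\so(F)$ and are self-adjoint and trace-free, so they vanish too. This contradicts $\tau\neq0$.

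So $v$ is null. Take a null $v'\in F$ with $\ip v{v'}=1$, and let $F_0$ be the orthogonal complement of $v,v'$ in $F$. The element $H=K^v(v',\cdot)$ of $\an$ has eigenvalues $0,1,2$ on $v,F_0,v'$ respectively, and it vanishes on $E$. If $q=2$, then $\tau$ ignores $\R v'$, which is excluded. Hence $q\geq3$. From $H\cdot\tau=0$ we read off that $A'=0$, that $A$ takes values in $\R v$, that $\Sigma$ vanishes on $F_0\oplus\R v'$, and that every value $s$ of $\Sigma'$ commutes with $H$.

For $Y\in F_0$ the element $N_Y=K^v(Y,\cdot)$ of $\an$ satisfies $N_Yv'=Y$ and $N_YY=-\ip YYv$. Taking $Y$ non-null, $\Sigma\circ N_Y=0$ gives $\Sigma(v)=0$, so $\Sigma=0$. Since $s$ commutes with $H$ and is self-adjoint, $sv=\mu v$ and $sv'=\mu v'$ with the same $\mu$. Then $sY=sN_Yv'=N_Ysv'=\mu Y$ on $F_0$, so $s=\mu I_F$ and therefore $s=0$.

We have shown that $\tau=A=w\otimes v$. This determines the line $\R v$, and by the dual argument it excludes $u\neq0$. Thus $\an^{(1)}$ is a line in $\co(F)^{(1)}$, and $\an^{(2)}\subset\co(F)^{(2)}=0$. If $\an^{(1)}=0$, then $\an^{(2)}=0$ trivially.
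\end{proof}

We put
$$e(\tau)=d(\tau)-\dim\an(\tau)^{(1)}.$$

\begin{proposition}\label{estimate}
Assume that $p,q\geq3$, or that $\tau$ is effective at every point. Then an element of $\Gl$ is determined by its $2$-jet at any point $x$, and
$$\dim\Gl\leq n+m-e(\tau_x).$$
If equality holds, the values of $\Gl$ at $x$ span $T_xV$, and the linear parts of the fields vanishing at $x$ fill $\an(\tau_x)$.
\end{proposition}

\begin{proof}
Eliminate $\phi$ and $\chi$ from (\ref{bc}) by taking traces, and add the equation $\Lie_\xi\tau=0$. In coordinates this gives a linear system
$$Q(x)\,\partial\xi+R(x)\,\xi=0$$
with smooth coefficients and $\ker Q(x)=\an(\tau_x)$. After $k$ differentiations we get a linear system for the symmetric array $\partial^{k+1}\xi$. Its right-hand side is linear in the lower derivatives, and the kernel of its left-hand side is $\an(\tau_x)^{(k)}$.

For $k=2$ this kernel is zero at every point, by lemma \ref{prolong} or because $\mathfrak g_0^{(2)}=0$. An injective matrix $M(x)$ has the smooth left inverse $(M^TM)^{-1}M^T$. So the third derivatives of $\xi$ are linear combinations, with smooth coefficients, of the derivatives of order at most two. This is the normal form. Along any curve the $2$-jet of $\xi$ obeys a linear ordinary differential equation, and the first assertion follows from connectedness.

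Now filter $\Gl$ by the order of vanishing at $x$. The leading Taylor terms embed the three successive quotients in $T_xV$, $\an(\tau_x)$ and $\an(\tau_x)^{(1)}$. This proves the rest.
\end{proof}

\section{Orbits of the twist and the shear}\label{orbits}

We now minimize $e(\tau)$. For a space $U$ of dimension $k$ with a nondegenerate scalar product, put $c(U)=k-1-\iota(U)$ and
$$\eta(U)=\begin{cases}
\phantom{-}1&\text{if $U$ has signature $(2,0)$, $(4,0)$ or $(2,2)$},\\
\phantom{-}0&\text{if $U$ has signature $(1,1)$, $(3,0)$, $(2,1)$ or $(3,2)$},\\
-1&\text{otherwise.}\end{cases}$$

\begin{definition}\label{defeps}
If neither $E$ nor $F$ is a Lorentzian plane, we set
$$\eps=\max\{0,\ \eta(E)+\iota(F),\ \eta(F)+\iota(E)\},$$
with two exceptions: when both are definite, $\eps=1$ for $p=q=3$ and $\eps=2$ for $\{p,q\}=\{3,4\}$. If exactly one of them is a Lorentzian plane, $\eps$ is the value of $\iota$ on the other. If both are, $\eps=-1$.
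\end{definition}

With this notation (\ref{N2}) reads
\begin{equation}\label{N2bis}
N_2=n+m-\bigl(1+c(E)+c(F)-\eps\bigr).
\end{equation}

For a nonzero tensor $\kappa$, let $\rho(\kappa)$ be the dimension of the orbit of the line $\R\kappa$ under $SO(E)\times SO(F)$. In computing $\rho$ we identify vectors and covectors, so that $A$ and $\Sigma$ lie in $W\otimes F$, with $W=\Lambda^2E$ or $W=\Sym(E)$. By (\ref{weights}), $d(\kappa)=1+\rho(\kappa)$ if $\kappa$ is a twist or a shear. For decomposable tensors $\rho(w\otimes f)=\rho(w)+\rho(f)$. A nonzero $f\in F$ has $\rho(f)\geq c(F)$, with equality if $F$ is definite or $f$ is null.

If $F$ is definite and $\kappa\in W\otimes F$ has rank $r$, its stabilizer in $\so(F)$ is $\so(q-r)$. Its $SO(F)$-orbit then has dimension
\begin{equation}\label{stiefel}
\sigma_r=(q-1)+(q-2)+\dots+(q-r)\ \geq\ q-1,
\end{equation}
with equality only if $r=1$ or $r=q=2$.

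In indefinite signature we use degenerations. Let $B\in\so(E)\oplus\so(F)$ be diagonalizable over $\R$, and suppose that the component $\kappa_0$ of $\kappa$ in the top eigenspace of $B$ is not zero. The line of $\exp(tB)\kappa$ tends to that of $\kappa_0$ as $t\to\infty$, so $\rho(\kappa)\geq\rho(\kappa_0)$ by semicontinuity of the rank. We then write $\kappa\leadsto\kappa_0$. For null vectors $e,e'$ with $\ip e{e'}=1$, the {\em boost} has eigenvalues $1$ on $e$, $-1$ on $e'$ and $0$ on their complement. Every nonzero $\kappa\in W\otimes F$ degenerates as follows.
\begin{itemize}
\item[(D1)] If $F$ is indefinite, $\kappa\leadsto w\otimes f$ with $f$ null. Indeed null vectors span $F$, so the top component for some boost of $F$ is nonzero.
\item[(D2)] If $E$ is indefinite and $W=\Sym(E)$, then $\kappa\leadsto(e\otimes e)\otimes f$ with $e$ null. Indeed a trace-free quadratic form which vanishes on the null cone is zero.
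\item[(D3)] If $E$ contains a totally null plane and $W=\Lambda^2E$, then $\kappa\leadsto(e_1\wedge e_2)\otimes f$, where $e_1,e_2$ span such a plane. Here $B$ is the sum of two boosts in orthogonal planes, and the bivectors $e_1\wedge e_2$ span $\Lambda^2E$ because $O(E)$ acts irreducibly on it.
\item[(D4)] If $E$ is Lorentzian, $p\geq3$ and $W=\Lambda^2E$, then $\kappa\leadsto\kappa_0\in(e\wedge e^\perp)\otimes F$ with $e$ null. Here $B$ is a boost, and the bivectors $e\wedge X$ with $e$ null and $X\perp e$ span $\Lambda^2E$ for the same reason.
\end{itemize}
Taking $F=\R$ gives the corresponding statements for elements of $W$.

\begin{lemma}\label{single}
Let $p\geq2$.
\begin{enumerate}
\item Every nonzero $s\in\Sym(E)$ has $\rho(s)\geq c(E)$, and equality occurs. If $E$ is definite, it occurs exactly when $s$ has an eigenvalue of multiplicity $p-1$.
\item Every nonzero $w\in\Lambda^2E$ has $\rho(w)\geq c(E)-\eta(E)$, and equality occurs if $\eta(E)\geq0$.
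\end{enumerate}
\end{lemma}

\begin{proof}
If $E$ is indefinite, the first point follows from (D2), since $\rho(e\otimes e)=p-2$. If $E$ is definite and $s$ has an eigenspace of dimension $j$, then $\rho(s)\geq j(p-j)\geq p-1$, and the first inequality is strict if $s$ has more than two eigenvalues.

For the second point the case $p=2$ is trivial. If $E$ is Lorentzian, (D4) shows that the least value of $\rho$ is $\rho(e\wedge X)=(p-2)+(p-3)=2p-5$. If $E$ contains a totally null plane, by (D3) the least value is $2p-7$, the dimension of the manifold of such planes. Both numbers are as claimed.

Let $E$ be definite and $w$ of rank $2j$. Its stabilizer lies in a subalgebra $\un(j)\oplus\so(p-2j)$, so
$$\rho(w)\geq2j(p-2j)+j(j-1),$$
with equality exactly for multiples of the K\"ahler form of a $2j$-dimensional subspace. The least value is $2$ for $p=3$. It is also $2$ for $p=4$, where it requires $j=2$. For $p\geq5$ the right-hand side is concave in $j$ and is at least $p$ at $j=1$ and at $j=\lfloor p/2\rfloor$.
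\end{proof}

\begin{lemma}\label{pair}
Let $\kappa$ be a nonzero twist $A$ or shear $\Sigma$, and put $C=c(E)+c(F)$.
\begin{enumerate}
\item If $E$ or $F$ is indefinite, then $\rho(\Sigma)\geq C$ and $\rho(A)\geq C-\max\{0,\eta(E)\}$. If $F$ is indefinite, then $\rho(A)\geq C-\eta(E)$.
\item If both are definite, then $\rho(\kappa)\geq C-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is indefinite, apply (D1) and lemma \ref{single}. Let $F$ be definite and $E$ indefinite. A twist with $p=2$ is decomposable, and (D2), (D3) lead to decomposable tensors, so lemma \ref{single} applies again. In case (D4) the tensor $\kappa_0$ determines the line $\R e$, which is the radical of each of the planes $e\wedge X$. Its orbit therefore fibres over the projective null cone, of dimension $c(E)$. The fibres contain $SO(F)$-orbits, so (\ref{stiefel}) gives $\rho(\kappa_0)\geq C$.

Now let both spaces be definite, so that $C=p+q-2$. Regard $\kappa$ as a map $F\to W$, with image $U$ of dimension $r$. Let $o$ be the dimension of the $SO(E)$-orbit of $U$ in the Grassmannian of $W$. The orbit of $\kappa$ fibres over that of $U$, whence
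\begin{equation}\label{fibre}
\rho(\kappa)\geq o+\sigma_r .
\end{equation}

Suppose $o>0$. The orbit of $U$ carries an invariant metric, which has at most $o(o+1)/2$ Killing vectors. For $p\neq4$ the algebra $\so(p)$ acts faithfully on it, so $o\geq p-1$ and $\rho(\kappa)\geq C$. For $p=4$ one of the two ideals $\so(3)$ acts faithfully, so $o\geq2$ and $\rho(\kappa)\geq C-1\geq C-\eps$.

Suppose $o=0$. Then $U=W$, or $p=4$ and $U=\Lambda^2_\pm E$. There are three possibilities.
\begin{itemize}
\item If $p=2$, then $\eps=1$ and $\sigma_r\geq q-1=C-\eps$.
\item If $r=3$ and $p\in\{3,4\}$, then $\sigma_r=3q-6$. This equals $C-\eps$ for $q=3$ and exceeds it for $q\geq4$.
\item In all other cases $r\geq p+2$, and $\sigma_r\geq q-1+\frac12(r-1)(r-2)>C$ because $q\geq r$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{minimum}
Every effective $\tau$ satisfies $e(\tau)\geq1+C-\eps$. If neither $E$ nor $F$ is a Lorentzian plane and equality holds, only one of $A,\Sigma,A',\Sigma'$ is nonzero.
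\end{proposition}

\begin{proof}
The annihilator of $\tau$ is contained in that of each of its parts. Thus $d(\tau)\geq1+\rho(\kappa)$ for each nonzero part $\kappa$.

{\em No Lorentzian plane.} Lemma \ref{pair} and its dual give $\rho(\kappa)\geq C-\eps$, which settles the case $\an(\tau)^{(1)}=0$. Otherwise, by lemma \ref{prolong}, we may assume that $\tau=A$ and $F$ is indefinite. Then $e(\tau)\geq C-\eta(E)\geq1+C-\eps$.

Suppose that two parts are nonzero, so that $\an(\tau)^{(1)}=0$. Any two of the weights (\ref{weights}) are independent. Hence $\an(\tau)$ projects injectively to $\so(E)\oplus\so(F)$, into the stabilizer of $\R\kappa$. It follows that $e(\tau)\geq2+\rho(\kappa)>1+C-\eps$.

{\em $E$ is a Lorentzian plane and $F$ is not.} Here $c(E)=\eta(E)=0$ and $\eps=\iota(F)$. By lemma \ref{prolong}, $\dim\an(\tau)^{(1)}\leq\iota(F)$. If $A$ or $\Sigma$ is nonzero, lemma \ref{pair} gives $d(\tau)\geq1+C$, as required.

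If $A=\Sigma=0$, then $\an(\tau)^{(1)}=0$. Split $A'$ and $\Sigma'$ along the null lines $L_1,L_2$ of $E$; this splitting is $\mathfrak g_0$-invariant. As $\tau$ is effective, for each $i$ there is a nonzero piece $u_i\otimes\ell_i$, where $u_i$ lies in $\Lambda^2F^*$ or $\Sym(F)$ and $\ell_i$ spans $L_i$ or $L_i^*$. The three-dimensional algebra $\co(E)\oplus\R I_F$ acts on these two pieces with independent weights. So the projection $\an(\tau)\to\so(F)$ has a kernel of dimension at most one, and its image stabilizes $\R u_1$. By lemma \ref{single},
$$d(\tau)\geq2+\rho(u_1)\geq1+c(F)=1+C.$$

{\em Two Lorentzian planes.} Now $\mathfrak g_0$ consists of the scalings of the four null lines, and $\an(\tau)^{(1)}=0$. In a null basis each component of $\tau$ has a weight which involves exactly three of the lines. Since no line is ignored, two nonzero components involve different triples. Their weights are independent, so $e(\tau)\geq2=1+C-\eps$.
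\end{proof}

\section{Dimension of the maximal Lie algebras}\label{bounds}

The bound $N_2$ will be attained by two families of models on the vector space $E\oplus F$, with coordinates $(x,y)$. For a constant $A:\Lambda^2E\to F$, the {\em twist model} is
\begin{equation}\label{twistmodel}
P=\ip{dx}{dx},\qquad\Pi=\ip\theta\theta,\qquad\theta=dy-\tfrac12A(x,dx).
\end{equation}
For $\lambda\in F^*$ and $s\in\Sym(E)$, the {\em shear model} is
\begin{equation}\label{shearmodel}
P=\ip\omega\omega,\qquad\Pi=\ip{dy}{dy},\qquad\omega=e^{\lambda(y)s}dx .
\end{equation}

\begin{theorem}[Optimal bound for non-separable manifolds]\label{main}
Assume one of the following:
\begin{enumerate}
\item $p,q\geq3$ and $V$ is not conformally separable;
\item $p,q$ are arbitrary and $\tau$ is effective at every point.
\end{enumerate}
Then $\dim\Gl\leq N_2$. For all ranks with $p+q\geq3$ and all signatures of $E$ and $F$, there is a manifold with $\tau$ everywhere effective and $\dim\Gl=N_2$.
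\end{theorem}

\begin{proof}
In both cases $\tau$ is effective at some point, in the first by lemma \ref{separable}. Apply proposition \ref{estimate} at that point, and then proposition \ref{minimum} and (\ref{N2bis}). The bound is attained in examples \ref{extwist} and \ref{exshear}.
\end{proof}

The next theorem shows that effectiveness is the right hypothesis. Let $\Gl_x$ be the Lie algebra of germs at $x$ of bi-conformal vector fields.

\begin{theorem}\label{infinite}
Every point $x$ of a dense open subset of $V$ has a neighbourhood on which one of the following holds.
\begin{enumerate}
\item $\tau\equiv0$. Then $\Gl_x$ is infinite dimensional if and only if $\min\{p,q\}\leq2$.
\item $\tau$ is effective. Then $\dim\Gl_x\leq N_2$.
\item $\tau$ has no zeros and ignores a null line field $L$ of a Lorentzian plane. Then there are a function $z$ and a section $Z$ of $L$, with $Z(z)=1$, such that $h(z)Z$ is bi-conformal for every function $h$. In particular $\Gl_x$ is infinite dimensional.
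\end{enumerate}
\end{theorem}

\begin{proof}
Consider an open set on which $\tau$ is nowhere effective. Locally it is covered by finitely many closed sets, namely the zero set of $\tau$ and the sets where $\tau$ ignores one of at most four null line fields. One of them has interior points. This proves density. The first point follows from lemma \ref{separable}, since the germs of conformal Killing vectors form an infinite-dimensional space exactly in dimensions one and two. The second follows from theorem \ref{main}.

In the third case we may assume $E=L\oplus L'$ and (\ref{ignore}). For a null section $X$ of $E$ and a section $Y$ of $F$, the condition $\Sigma=0$ gives $\ip{[Y,X]}{X}=0$. Thus
$$[F,L]\subset F\oplus L,\qquad[F,L']\subset F\oplus L'.$$
Since $A'$ takes values in $L'$, the distribution $D=L'\oplus F$ is integrable. Write $D=\ker dz$ locally, and let $Z$ be the section of $L$ with $Z(z)=1$. The flow of $h(z)Z$ preserves $L$ and $D$. It preserves $E$ because $A=0$, and $L\oplus F$ by the first inclusion above. So it preserves $L'=E\cap D$ and $F=(L\oplus F)\cap D$. The conformal class of $P$ is determined by $L$ and $L'$, and that of $\Pi$ is preserved because $\Sigma'(L)=0$.
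\end{proof}

We turn to bi-conformal flatness. For a space $U$ of dimension $k\geq3$ put
\begin{equation}\label{delta}
\delta(U)=\begin{cases}
6&k=3,\\
7&k=4,\ U\text{ definite},\\
13&k=6,\ U\text{ definite},\\
3k-3&k=5\text{ or }k\geq7,\ U\text{ definite},\\
3k-4&k\geq4,\ U\text{ Lorentzian},\\
3k-6&\text{otherwise.}\end{cases}
\end{equation}
We need the following result of Kruglikov and The \cite{KT} and of Doubrov and The \cite[Introduction and Theorem 1.1]{DT}. {\em A connected manifold with a metric of the signature of $U$ which is not locally conformally flat has at most $\frac12(k+1)(k+2)-\delta(U)$ independent conformal Killing vectors, and this number is attained.} Metrics which attain it will be called submaximal.

\begin{theorem}[Optimal bound for non-flat manifolds]\label{gap}
Let $p,q\geq3$. If $V$ is not bi-conformally flat, then
$$\dim\Gl\leq N_1=N-\min\{\delta(E),\delta(F)\},$$
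and this bound is attained for all ranks and signatures. If equality holds, $V$ is conformally separable. In each separating chart which is not bi-conformally flat, one of $G_1$, $G_2$ is then conformally flat and the other is submaximal.
\end{theorem}

\begin{proof}
Let $k=\min\{p,q\}$, and suppose first that $V$ is not conformally separable. Since $N=\binom p2+\binom q2+2n+2$ and $\eps\leq2$,
$$N-N_2=2n-1-\iota(E)-\iota(F)-\eps\geq4k-5>3k-3\geq\min\{\delta(E),\delta(F)\}.$$
Theorem \ref{main} gives $\dim\Gl\leq N_2<N_1$.

If $V$ is conformally separable, take a separating chart $U$ in which $G_1$ or $G_2$ is not locally conformally flat. The restriction $\Gl\to\Gl(U)$ is injective by proposition \ref{estimate}. By lemma \ref{separable}, $\Gl(U)$ is the sum of the conformal algebras of $G_1$ and $G_2$. The quoted result now gives the bound and the conditions for equality. The product of a submaximal metric, placed on the factor with the smaller $\delta$, and a flat metric has $N_1$ fields.
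\end{proof}

\section{Geometric characterization of the extremal manifolds}\label{char}

Theorem \ref{gap} reduces the case $\dim\Gl=N_1$ to conformal geometry. We now study the case $\dim\Gl=N_2$, beginning with equality in the second point of lemma \ref{pair}.

\begin{lemma}\label{equality}
Let $E$ and $F$ be definite, and let $\kappa$ be a twist $A$ or a shear $\Sigma$ with $\rho(\kappa)=C-\eps$. Up to isometries and a constant factor, one of the following holds.
\begin{itemize}
\item[(a)] $A=w\otimes f$, where $p=2$; or $p=3$ and $q\notin\{2,3,4\}$; or $p=4$, $q\neq3$ and $w$ is a K\"ahler form.
\item[(b)] $A$ is the vector product $\Lambda^2\R^3\to\R^3$, the complex volume form $\Lambda^2\R^4\to\mathbb C$ of $\R^4=\mathbb C^2$, or the projection $\Lambda^2\R^4\to\Lambda^2_+\R^4$.
\item[(c)] $p=q=2$ and $\Sigma$ is an isometry onto $\Sym(E)$.
\item[(d)] $\eps=0$, $p\geq3$ and $\Sigma=\lambda\otimes s$, where $s$ has an eigenvalue of multiplicity $p-1$.
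\end{itemize}
\end{lemma}

\begin{proof}
We go through the cases which follow (\ref{fibre}).

If $o>0$ and $p\neq4$, equality forces $\eps=0$ and $\sigma_r=q-1$. Then $q\neq2$, so $r=1$, and lemma \ref{single} gives (d) or the case $p=3$ of (a).

If $o>0$ and $p=4$, equality forces $\eps=1$, $o=2$ and $\sigma_r=q-1$. For $r=1$ we get the last case of (a). For $r=q=2$ the stabilizer of $U$ is a four-dimensional subalgebra of $\so(4)$, hence a $\un(2)$. Under it $\Lambda^2E$ has irreducible summands of dimensions $1,2,3$, and $\Sym(E)$ has summands of dimensions $3,6$. So $U$ is spanned by the real and imaginary parts of the complex volume form.

If $o=0$, then either $p=2$ and $r=1$, which is the first case of (a); or $\kappa$ is a shear with $p=q=r=2$; or it is a twist with $q=r=3$ and $p\in\{3,4\}$.

In the four remaining cases $\kappa:F\to U$ is bijective, so its stabilizer embeds in $\so(E)$. Counting dimensions, the image is $\un(2)$ when $(p,q)=(4,2)$ and all of $\so(E)$ otherwise. It acts irreducibly on $U$, and it preserves both the metric of $U$ and the metric transported from $F$. These are therefore proportional, which gives (b) and (c).
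\end{proof}

\begin{theorem}\label{extremal}
Suppose that neither $E$ nor $F$ is a Lorentzian plane, that $\tau$ has no zeros, and that $\dim\Gl=N_2$. Then $\Gl$ is transitive and only one of $A,\Sigma,A',\Sigma'$ is nonzero. If it is $A$, then $V$ is locally equivalent to the twist model of the value of $A$ at a point.

If $E$ and $F$ are definite, then up to duality $V$ is locally equivalent to one of the following, and each of these has $N_2$ fields.
\begin{enumerate}
\item A twist model with $A$ as in (a) or (b) of lemma \ref{equality}.
\item For $p=q=2$: $P=|dx_1+z\,dx_2|^2$ and $\Pi=|dz|^2$, where $z$ is complex and $\operatorname{Im}z>0$.
\item For $p\geq3$ and $\eps=0$:
\begin{equation}\label{family}
P=e^{2t}dx_1^2+dx_2^2+\dots+dx_p^2,\qquad\Pi=dt^2+e^{2kt}h,
\end{equation}
where $h$ is a metric of constant curvature $K$ in $q-1$ variables and $k$ is a constant with $kK=0$. (If $q\leq2$, we take $K=0$.)
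\end{enumerate}
\end{theorem}

\begin{proof}
Equality holds in propositions \ref{estimate} and \ref{minimum} at every point, which gives the first assertion. Fix a point $x_0$. Every element of $\an=\an(\tau_{x_0})$ is the linear part of a field in $\Gl$ vanishing at $x_0$.

{\em Twist.} Let $\tau=A$, and take such a field $Z$ with linear part $I_E+2I_F$. The operator $\operatorname{ad}Z$ preserves the filtration of $\Gl$ by order of vanishing. On the quotients it acts by $-1$ on $E$, by $-2$ on $F$, by $0$ on $\an$, and by $2$ on $\an^{(1)}\subset\co(F)^{(1)}$. Let $\Gl_j$ be its generalized eigenspaces, so that $[\Gl_i,\Gl_j]\subset\Gl_{i+j}$. Evaluation at $x_0$ maps $\Gl_{-1}$ and $\Gl_{-2}$ isomorphically onto $E$ and $F$, and there are no lower eigenvalues. Hence $\Gl_{-1}\oplus\Gl_{-2}$ is a nilpotent subalgebra with $\Gl_{-2}$ central, and it acts simply transitively near $x_0$. The structure is thus locally a left-invariant one on the corresponding group. In exponential coordinates it is (\ref{twistmodel}), and by example \ref{extwist} the constant $A$ in that formula is the twist. In the definite case lemma \ref{equality} gives the first item.

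{\em Shear.} Let $\tau=\Sigma$, with $E$ and $F$ definite. Both distributions are integrable, and $\Pi$ induces a conformal structure on the local space $M$ of leaves of $E$. Take $Z$ with linear part $I_E$. The eigenvalues of $\operatorname{ad}Z$ are now $-1$ and $0$, so $\Gl_{-1}$ is an abelian ideal, and it evaluates isomorphically onto $E$ at $x_0$. Its projection to $M$ is an ideal of a transitive algebra and vanishes at one point. Its zero set is invariant under the flows of that algebra, so it vanishes near the point.

We can therefore choose coordinates $(x,y)$, centred at $x_0$ and adapted to the two foliations, in which $\Gl_{-1}$ is spanned by the $\partial_x$. After rescaling, $P=G_{\alpha\beta}(y)dx^\alpha dx^\beta$ with $\det G=1$, and $\Pi$ depends only on $y$. Every element of $\Gl$ normalizes $\Gl_{-1}$, so it has the form
$$(Bx+b)\cdot\partial_x+Y(y).$$
The map $G$ from $M$ to the symmetric space $SL(p,\R)/SO(p)$ has differential $2\Sigma$. It relates $Y$ to the Killing vector of the symmetric space determined by $B$.

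In case (c) of lemma \ref{equality}, $G$ is a local conformal diffeomorphism onto the hyperbolic plane. Using it as the coordinate $z$ gives the second item.

In case (d), $G$ has constant rank one, so its local image is a curve. The subalgebra $\so(p-1)\subset\so(E)$ which fixes $s$ lies in $\an$. The corresponding isometries of the symmetric space preserve the curve and fix one of its points. They form a connected group and preserve arc length, so they fix the curve pointwise. As $p\geq3$, the tensor $P$ is therefore proportional to the one in (\ref{family}), for a function $t$ on $M$ with $dt\neq0$.

Substitution in (\ref{bc}) shows that
\begin{equation}\label{lift}
Y(t)=\text{const},\qquad B\in\R I_E\oplus\so(p-1)-Y(t)\,\mathrm{diag}(1,0,\dots,0).
\end{equation}
The fields with $Y=0$ thus span at most $\binom p2+2$ dimensions, and the fields $Y$ span at least $\binom q2+1$.

Rescale $\Pi$ so that $|dt|=1$. The fields $Y$ become Killing vectors commuting with $\operatorname{grad}t$, and in Gaussian coordinates $\Pi=dt^2+h_t$. Those with $Y(t)=0$ do not depend on $t$. They give $\binom q2$ Killing vectors common to all the $h_t$, which is the largest possible number in dimension $q-1$. So $h=h_0$ has constant curvature $K$, and $h_t=u(t)^2h$, because these Killing vectors are transitive with isotropy $\so(q-1)$. By transitivity there is also a field $Y=\partial_t+X$, with $X$ independent of $t$. It satisfies $\Lie_Xh=-2(u'/u)h$. Hence $u'/u$ is a constant $k$, and $k\neq0$ forces $K=0$. This is the third item.

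The converse statements are checked in the next section.
\end{proof}

\section{Examples}\label{examples}

In each example it suffices to exhibit $N_2$ fields, since the upper bound has been proved.

\begin{example}[Twist models]\label{extwist}
In (\ref{twistmodel}) the first distribution is spanned by $X_\alpha=\partial_{x^\alpha}+\frac12A(x,e_\alpha)\cdot\partial_y$. These fields commute with the $\partial_y$, and $[X_\alpha,X_\beta]=A(e_\alpha,e_\beta)\cdot\partial_y$. So $\tau=A$ at every point. The maps
$$(x,y)\mapsto\bigl(x+a,\ y+b+\tfrac12A(a,x)\bigr)$$
preserve $dx$ and $\theta$, and the linear fields given by $\an(A)$ act conformally on both. This yields $n+m-d(A)$ fields.

If $A=w\otimes f$ with $f$ null, there is one more, namely $\xi=\frac12K^f(y,y)\cdot\partial_y$. Indeed $K^f(y,f)=0$, so
$$\Lie_\xi\theta=K^f(y,dy)=K^f(y,\theta),$$
and $K^f(y,\cdot)\in\co(F)$.

Suppose that $\eta(E)\geq0$ and that $F$ is not a Lorentzian plane. Take $w$ with $\rho(w)=c(E)-\eta(E)$, and take $f$ null if $F$ is indefinite. Then $\tau$ is effective and we have
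$$n+m-\bigl(1+C-\eta(E)\bigr)+\iota(F)$$
fields. This is $N_2$ whenever $\eps=\eta(E)+\iota(F)$. Up to duality, that covers case (a) of lemma \ref{equality} and all cases with $\eps>0$, apart from the two exceptions in definition \ref{defeps}.

Those exceptions are covered by (b). For the three twists listed there, $\an(A)$ contains $I_E+2I_F$ and a copy of $\so(3)$, $\un(2)$, $\so(4)$ respectively. We get $10$, $11$ and $14$ fields, which are the values of $N_2$ for the definite ranks $(3,3)$, $(4,2)$ and $(4,3)$.
\end{example}

\begin{example}[Shear models]\label{exshear}
For (\ref{shearmodel}) we have $\tau=\Sigma=\lambda\otimes s$ in the coframe $(\omega,dy)$. The maps
$$(x,y)\mapsto(e^{-\lambda(b)s}x+a,\ y+b)$$
preserve $\omega$ and $dy$. A pair $(B_1,B_2)\in\mathfrak g_0$ annihilates $\Sigma$ exactly when $[B_1,s]=\mu s$ and $\lambda\circ B_2=\mu\lambda$ for some $\mu$. In that case $(x,y)\mapsto(e^{tB_1}x,e^{tB_2}y)$ pulls $\omega$ back to $e^{tB_1}\omega$. So there are $n+m-d(\Sigma)$ fields.

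If $\eps=0$, name the distributions so that $p\geq2$ and $F$ is not a Lorentzian plane. Take $\rho(s)=c(E)$ and $\rho(\lambda)=c(F)$. Then $\tau$ is effective and $d(\Sigma)=1+C$, which gives $N_2$ fields.

If $\eps=-1$, take $s=e\otimes e$ with $e$ null, and take $\lambda$ nonzero on both null lines of $F$. Then $\tau$ is effective and $d(\Sigma)=2$, which gives $6=N_2$ fields. Together with example \ref{extwist}, this completes the proof of theorem \ref{main}.
\end{example}

\begin{example}
The second item of theorem \ref{extremal} is invariant under the affine group of the $x$-plane, acting on $z$ by fractional linear maps. This gives $6=N_2$ fields. In (\ref{family}) the metric $\Pi$ has $\binom q2+1$ local Killing vectors $Y$ with $Y(t)$ constant, because $kK=0$. Each of them lifts by (\ref{lift}), and there are $\binom p2+2$ fields with $Y=0$. The total is $\binom p2+\binom q2+3=N_2$.
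\end{example}

\begin{example}
The second hypothesis of theorem \ref{main} cannot be replaced by non-separability. If $F$ is a Lorentzian plane and $f$ is null, the twist model of $w\otimes f$ has $\tau\neq0$ everywhere, yet it falls under the third case of theorem \ref{infinite}. For $q=1$, replace $\lambda(y)$ in (\ref{shearmodel}) by a non-constant function which vanishes on an interval. The manifold is not conformally separable, but every field $h(y)\partial_y$ with $h$ supported in that interval is bi-conformal.
\end{example}

\end{document}
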